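\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\begin{document}

\title{Weak Spectral Synthesis\\ for Analytic Surfaces of Arbitrary Codimension}
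\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a closed subanalytic subset of $\BR^n$ of dimension at most two, for instance a real algebraic surface or a complex curve. We prove that a fixed power of any function in the Fourier algebra that vanishes on $E$ is a limit of functions that vanish near~$E$. In other words, $E$ is a set of weak spectral synthesis. No condition is imposed on the codimension, the curvature, the symmetry or the singularities of~$E$. We deduce that all closed subanalytic subsets of $\BR^4$ are sets of weak spectral synthesis.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

{\bf Background:}
The Fourier algebra $A=A(\BR^n)$ consists of the functions
\begin{equation}\label{ADef}
f(x)\ =\ \int_{\BR^n} c(\lambda)\,e^{i\lambda\cdot x}\,d\lambda
\qquad\hbox{with}\qquad \Vert f\Vert\ :=\ \Vert c\Vert_{L^1}\ <\ \infty.
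\end{equation}
A closed set $E\subset\BR^n$ determines two closed ideals
\begin{eqnarray}
I(E) &:=& \bigl\{f\in A\bigm| f=0 \hbox{ on } E\bigr\},\\
J(E) &:=& \hbox{the closure in $A$ of } C_c^\infty(\BR^n\smallsetminus E).
\end{eqnarray}
They are the largest and the smallest closed ideal with zero set~$E$ (see Rudin \cite[Ch.\,7]{Rudin}). One calls $E$ a set of \emph{synthesis} if $I(E)=J(E)$. Following Warner \cite{Warner}, one calls it a set of \emph{weak synthesis} if $I(E)^N\subset J(E)$ for some $N\ge1$. Weak synthesis thus means that the closed ideals with zero set $E$ obey Hilbert's Nullstellensatz with a uniform exponent.

Schwartz \cite{Schwartz} discovered that synthesis fails for the sphere in~$\BR^3$, and the construction of Malliavin \cite{Malliavin} yields sets for which weak synthesis fails as well. On the other hand, Herz \cite{Herz} proved synthesis for the circle, and Varopoulos \cite{Varopoulos} proved weak synthesis for all spheres. This raises the problem whether weak synthesis holds for every real algebraic set, or more generally for every closed subanalytic set.

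\medskip
Earlier work covers three situations. The first is that of hypersurfaces. Domar \cite{Domar1971} treated those with non-vanishing Gaussian curvature, and M\"uller \cite{Mueller} those whose second fundamental form has constant rank; see also Guo \cite{Guo}. The second is that of sets on which affine transformations act locally transitively, studied by Kirsch--M\"uller \cite{KirschMueller} and, in Lie groups, by Ludwig--Turowska \cite{LudwigTurowska} and Park--Samei \cite{ParkSamei}. The third is that of curves. Domar \cite{Domar1970}, \cite{Domar1976} proved synthesis for smooth plane curves with non-vanishing curvature and smooth curves in $\BR^3$ with non-vanishing torsion. He also found a $C^\infty$ curve for which synthesis fails \cite{Domar1977}. Already a general algebraic surface in $\BR^4$ belongs to none of these classes, and I know of no previous result that applies to it.

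\medskip
{\bf Results of this article:}
We solve the problem for surfaces in every ambient dimension.

\begin{Thm}\label{Main1}
For any closed subanalytic set $E\subset\BR^n$ of dimension $\le2$ we have $I(E)^N\subset J(E)$ with $N=150n^2$.
\end{Thm}

No effort has been made to optimize $N$, but it cannot be taken to be~$1$ (Example~\ref{ExComplex}). In combination with M\"uller's theorem we obtain a complete solution in~$\BR^4$.

\begin{Thm}\label{Main2}
Every closed subanalytic subset of $\BR^4$ is a set of weak synthesis.
\end{Thm}

Both theorems use the following statement about curves. It is close to Domar's results and may be known to specialists; lacking a reference for general~$n$, we include a proof.

\begin{Thm}\label{Main3}
Every closed subanalytic set $E\subset\BR^n$ of dimension $\le1$ is a set of synthesis.
\end{Thm}

For sets of dimension $\ge3$ in $\BR^n$ with $n\ge5$ the problem is not solved here. Remark~\ref{RemDim} locates the step that is restricted to surfaces.

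\medskip
{\bf Methods:}
If $f\in I(E)$ satisfies a H\"older condition, a high power of $f$ is so small near $E$ that it lies in $J(E)$, by the classical argument of Beurling and Pollard \cite{Pollard}. A general $f\in I(E)$ satisfies no such condition. We show instead that, near a general point of~$E$, it is a limit of functions $f_R$ which are $O(R^{-\kappa})$ on $E$ and have gradient $O(R^s)$, for fixed $\kappa,s>0$. Passing to a high power then works just as well. The necessary tools are collected in Section~\ref{Prelim}.

To find $f_R$ we write $E$ locally as the image of a map $\Psi$ and smooth at scale $1/R$ in the parameter domain, an idea due to Domar. The task is to extend each smoothed character $e^{i\lambda\cdot\Psi}$ to $\BR^n$, up to a small error, with a norm bounded independently of $\lambda$ and~$R$. For curves this is done directly in Section~\ref{Curves}.

The task would be easy if the space $L$ spanned by $1$ and the components of $\Psi$ were invariant under translations. Section~\ref{Good} contains the central observation: outside a curve, $L$ is approximately invariant along Lipschitz vector fields which depend on the element being moved. We produce these fields by applying derivations of the field $\BR$ to the coefficients of Puiseux series, and we globalize them with a selection theorem of Fefferman--Shvartsman \cite{FS}. Related ideas are the differentiation of a family at a very general point in Ein--K\"uchle--Lazarsfeld \cite{EKL}, and the use of Puiseux expansions and Lipschitz vector fields in equisingularity theory by Pham--Teissier \cite{PhamTeissier} and Mostowski \cite{Mostowski}.

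Section~\ref{Osc} determines where a smoothed character is concentrated, and Section~\ref{Ext} constructs its extension. Theorems \ref{Main1} and \ref{Main2} are proved in Section~\ref{Proofs}. Section~\ref{Examples} contains examples.

\section{Preliminaries from analysis and geometry}
\label{Prelim}

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$. Such constants never depend on the large parameter $R$ or on the phase function $\ell$ that appear below.

Let $B=B(\BR^n)$ be the Banach algebra obtained by allowing finite measures in (\ref{ADef}). It contains $A$ isometrically as an ideal. Its norm is not increased by multiplication with a character or by composition with an affine map. A \emph{pseudomeasure} is an element of the dual of~$A$, that is, a distribution with bounded Fourier transform. The annihilator of $J(E)$ is the space $\PM(E)$ of pseudomeasures supported in~$E$. As $A$ has an approximate identity in $C_c^\infty$, for $f\in A$ we have
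\begin{equation}\label{Dual}
f\in J(E)\quad\Longleftrightarrow\quad fS=0\ \hbox{ for all compactly supported } S\in\PM(E).
\end{equation}

\begin{Lem}\label{Bernstein}
\begin{enumerate}
\item[(a)] If $u\in C^1(\BR)$ is supported in an interval of length~$r$, then $\Vert u\Vert\lesssim \sup|u|+r\sup|u'|$.
\item[(b)] For $u\in C_c^2(\BR^3)$ we have $\Vert u\Vert\lesssim\Vert u\Vert_{L^{7/4}}+\Vert\Delta u\Vert_{L^{7/4}}$.
\end{enumerate}
\end{Lem}

\begin{Proof}
For (a) rescale to $r=1$ and use Cauchy--Schwarz and Plancherel. For (b) use the inequalities of H\"older and Hausdorff--Young, noting that $(1+|\lambda|^2)^{-1}\in L^{7/4}(\BR^3)$.
\end{Proof}

Here is the form of the Beurling--Pollard argument that we need.

\begin{Lem}\label{BP}
Let $X$ be a compact subset of a $d$-dimensional $C^1$-submanifold of~$\BR^n$, with closed $\epsilon$-neighborhood $X_\epsilon$. Consider $F\in A$ and sequences $F_j\in B$ and $\epsilon_j\searrow0$ with
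$$\Vert F-F_j\Vert\to0\qquad\hbox{and}\qquad \epsilon_j^{-d/2}\sup\nolimits_{X_{\epsilon_j}}|F_j|\to0.$$
Then $\langle S,F\rangle=0$ for all $S\in\PM(X)$.
\end{Lem}

\begin{Proof}
Let $S_\epsilon$ be the convolution of $S$ with a standard mollifier of radius~$\epsilon$. Then $\int S_\epsilon F\to\langle S,F\rangle$ for $\epsilon\to0$, and $|\int S_\epsilon G|\le\Vert S\Vert\,\Vert G\Vert$ for all $G\in B$. By Plancherel we have $\Vert S_\epsilon\Vert_{L^2}\lesssim\epsilon^{-n/2}$. Since $S_\epsilon$ is supported in $X_\epsilon$, which has volume $O(\epsilon^{n-d})$, it follows that $\Vert S_\epsilon\Vert_{L^1}\lesssim\epsilon^{-d/2}$. Hence both $\int S_{\epsilon_j}(F-F_j)$ and $\int S_{\epsilon_j}F_j$ tend to~$0$.
\end{Proof}

\begin{Lem}\label{Markov}
Let $\CF$ be a finite dimensional space of analytic functions on a connected open neighborhood of $p\in\BR^d$. Then for all balls $Q$ in a suitable smaller neighborhood, all $g\in\CF$ and all $k\ge1$ we have
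$$\sup\nolimits_Q|\nabla^kg|\ \le\ C_k\,r^{-k}\sup\nolimits_Q|g|,$$
where $r$ is the radius of~$Q$.
\end{Lem}

\begin{Proof}
For some $q$ the $q$-jet at $p$ is injective on~$\CF$, and so the $q$-jets at all nearby points $\xi$ define uniformly equivalent norms on~$\CF$. Let $g$ have norm~$1$. On the unit ball, $u\mapsto g(\xi+ru)$ is the sum of a polynomial $T$ of degree $\le q$ with $\sup|T|\gtrsim r^q$ and an error which is $O(r^{q+1})$ in every $C^k$-norm. For small $r$ the assertion thus follows from the equivalence of norms on polynomials of degree $\le q$.
\end{Proof}

\begin{Lem}\label{vdC}
\begin{enumerate}
\item[(a)] Let $\ell$ be a smooth real function near a fixed closed disc in~$\BR^2$, and let $M\ge1$. Assume that on the disc we have $|\partial^\alpha\ell|\lesssim M$ for $1\le|\alpha|\le q+1$ and $\max_{1\le|\alpha|\le q}|\partial^\alpha\ell|\gtrsim M$. Then $|\int a\,e^{i\ell}|\lesssim M^{-1/q}\Vert a\Vert_{C^1}$ for all smooth $a$ supported in the disc.
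\item[(b)] Let $P$ be a real polynomial of degree $\le q$ on $\BR^2$ having a non-constant term with coefficient of modulus $\ge M\ge1$. Then $|\int a\,e^{iP}|\lesssim M^{-1/q}$, uniformly for $a$ in a bounded subset of the Schwartz space.
\end{enumerate}
\end{Lem}

\begin{Proof}
After a partition of unity, (a) is van der Corput's estimate as stated in Stein \cite[Ch.\,VIII, Prop.\,5]{Stein}. For (b) decompose $a$ dyadically, rescale each piece to the unit disc, and apply~(a).
\end{Proof}

We call a set or a map \emph{definable} if it is globally subanalytic. Semialgebraic sets and bounded subanalytic sets are definable. We use the following standard facts, for which see van den Dries \cite{vdD} and van den Dries--Miller \cite{vdDM}.
\begin{enumerate}
\item[(D1)] Any set described by a first order formula in terms of definable sets is definable. Any definable set is a finite disjoint union of analytic cells. After a permutation of the coordinates, a cell of dimension $d$ is the graph of a definable analytic map on a connected open subset of~$\BR^d$. For definable $X\ne\varnothing$ we have $\dim(\overline X\smallsetminus X)<\dim X$.
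\item[(D2)] Any definable surjection has a definable section. Any definable function of $t>0$ is given for small $t$ by a convergent Puiseux series.
\item[(D3)] In a definable family of maps from subsets of $\BR$ to $\BR^k$, each domain is a union of boundedly many points and open intervals, such that on each interval all components of the map are $C^1$ and monotone. In particular, the members of a definable family of sets of dimension $\le1$ in a fixed cube consist of boundedly many points and arcs of bounded length.
\end{enumerate}

\section{Curves}
\label{Curves}

Let $\Psi$ be an analytic map from a neighborhood of $0\in\BR$ to $\BR^n$ with first component $\Psi_1(t)=t$. Choose $\epsilon>0$ so small that $\Psi$ is defined near the closure of $U:=\left]-3\epsilon,3\epsilon\right[$ and that Lemma~\ref{Markov} applies on $U$ to the functions $\lambda\cdot\Psi'$. Fix $\zeta\in C_c^\infty(\left]-2\epsilon,2\epsilon\right[)$ equal to $1$ on $[-\epsilon,\epsilon]$, and $\phi\in C_c^\infty(\left]-1,1\right[)$ with integral~$1$. In this section we set
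$$T_Rg(t)\ :=\ \zeta(t)\int\phi(\tau)\,g(t+\tau/R)\,d\tau.$$

\begin{Lem}\label{CurveLem}
For all large $R$ and all $\ell=\lambda\cdot\Psi$ with $\lambda\in\BR^n$ there exist $u,v\in C_c^\infty(U)$ such that $T_Re^{i\ell}=e^{i\ell}u+v$ and $\Vert u\Vert+\Vert v\Vert\lesssim1$.
\end{Lem}

\begin{Proof}
Put $y:=\ell'/R$. Choose $b\in C_c^\infty(\left]-2,2\right[)$ equal to $1$ on $[-1,1]$, and set $b_{-1}:=0$ and $b_j:=b(2^{-j}y)$ for $j\ge0$. By a \emph{node} we mean a pair $(j,H)$, where $j\ge0$ and $H$ is a connected component of $\{t\in U:|y(t)|<2^{j+2}\}$. By (D3) there are $O(1)$ nodes for each~$j$. Lemma~\ref{Markov} shows that
\begin{equation}\label{CurveMarkov}
|y^{(k)}|\ \lesssim\ 2^j\,|H|^{-k}\qquad\hbox{on } H.
\end{equation}
The smooth functions $\chi_{j,H}:=(b_j-b_{j-1})1_H$ on $U$ have sum~$1$, and only finitely many of them are non-zero. Call a node \emph{long} if $R|H|\ge C_0$, for a large constant~$C_0$, and \emph{short} otherwise. Define
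$$a(t):=\int\phi(\tau)\,e^{i(\ell(t+\tau/R)-\ell(t))}\,d\tau,\qquad
u:=\sum_{\rm long}\chi_{j,H}\,\zeta\,a,\qquad
v:=\sum_{\rm short}\chi_{j,H}\,T_Re^{i\ell}.$$

Consider a long node and a point $t$ in the support of $\chi_{j,H}\zeta$. Each endpoint of $H$ is an endpoint of $U$ or satisfies $|y|=2^{j+2}$. By (\ref{CurveMarkov}) its distance from $t$ is therefore $\gtrsim|H|$. If $C_0$ is large, for all $|\tau|\le1$ we deduce that $t+\tau/R\in H$ and $|y(t+\tau/R)-y(t)|\le2^{j-2}$. The $\tau$-derivative of the phase in $a(t)$ is $y(t+\tau/R)$. It is $O(2^j)$ together with its $\tau$-derivatives, and for $j\ge1$ its modulus is $\ge2^{j-2}$. The integral for $a'(t)$ has the additional factor $iR(y(t+\tau/R)-y(t))$, which is $O(2^j/|H|)$ together with its $\tau$-derivatives. Integrating by parts twice when $j\ge1$, we find that $|a(t)|+|H|\,|a'(t)|\lesssim2^{-j}$. By Lemma~\ref{Bernstein}~(a) the node contributes $O(2^{-j})$ to $\Vert u\Vert$; hence $\Vert u\Vert\lesssim1$.

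Now order the nodes by $(j',H')\le(j,H)$ if $j'\le j$ and $H'\subset H$. Any node below a short one is short, and for large $R$ and $j$ the only node at level $j$ is the long node $(j,U)$. Thus each short node lies below a unique maximal short node, and the intervals of these are disjoint. Each such interval shares an endpoint with~$U$, or else $|y|$ is not monotone on it. By (D3) their number is therefore $O(1)$. The nodes below a maximal short node $(j,H)$ contribute $b_j1_H\cdot T_Re^{i\ell}$ to~$v$. This function is bounded and has derivative $O(1/|H|+R)=O(1/|H|)$. So Lemma~\ref{Bernstein}~(a) yields $\Vert v\Vert\lesssim1$.
\end{Proof}

\begin{Thm}\label{Main3rep}
{\bf(=\ \ref{Main3})}\
Every closed subanalytic set $E\subset\BR^n$ of dimension $\le1$ is a set of synthesis.
\end{Thm}

\begin{Proof}
Write $f\in I(E)$ as in (\ref{ADef}). Outside a closed discrete set, $E$ is locally an arc $\Psi(U)$ as above in suitable affine coordinates. Consider first a pseudomeasure $S$ supported in $\Psi([-\epsilon,\epsilon])$. By Lemma~\ref{BP} with $d=1$ it annihilates all smooth functions vanishing on its support. The functional $\mu_R(g):=\langle S,(T_Rg)(x_1)\rangle$ is a measure with compact support in~$U$. By Lemma~\ref{CurveLem} the numbers
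$$\mu_R(e^{i\lambda\cdot\Psi})\ =\ \bigl\langle S,\ e^{i\lambda\cdot x}u(x_1)+v(x_1)\bigr\rangle$$
are uniformly bounded. For fixed $\lambda$ and $R\to\infty$ they converge to $\langle S,e^{i\lambda\cdot x}\rangle$. Dominated convergence gives $\langle S,f\rangle=\lim\mu_R(f\circ\Psi)=0$.

For arbitrary $S\in\PM(E)$ we apply this to $gS$ for test functions $g$ with small support, and find that $fS$ is supported in a discrete subset of~$E$. For any point $x$ of that subset there exist $g_j\in A$, equal to $1$ near $x$ and with supports shrinking to~$x$, such that $\Vert g_jf\Vert\to0$ (see \cite[Thm.\,2.6.3]{Rudin}). As $g_jfS$ is independent of $j$ for large~$j$, it is zero. Hence $fS=0$, and (\ref{Dual}) finishes the proof.
\end{Proof}

\section{Approximate translations}
\label{Good}

Let $U\subset\BR^2$ be a connected definable open set, and let $\Psi\colon U\to\BR^n$ be a definable analytic map whose first two components are the coordinates $\xi_1,\xi_2$. From now on we set
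\begin{equation}\label{sDef}
s\ :=\ 4n\qquad\hbox{and}\qquad\kappa\ :=\ \frac{1}{8s}.
\end{equation}
Let $L$ be the real span of $1,\Psi_1,\ldots,\Psi_n$. Among these functions choose a basis $\psi_0=1$, $\psi_1=\xi_1$, $\psi_2=\xi_2,\ldots,\psi_\nu$ of~$L$. For $\ell=\sum\lambda_i\psi_i$ put $\Vert\ell\Vert:=\max_{i\ge1}|\lambda_i|$, so that constants are ignored.

We consider words $w=(w_1,\ldots,w_q)$ in the letters $1,2$ of length $1\le|w|:=q\le s$. For a real $2\times2$-matrix $V$ with columns $V_1,V_2$, we let $V_w$ denote the constant coefficient operator $(V_{w_1}\!\cdot\nabla)\cdots(V_{w_q}\!\cdot\nabla)$. Matrices carry the operator norm.

Suppose we are given $\ell\in L$ and a family of elements $m_w\in L$, which are meant to replace the partial derivatives of~$\ell$. We call $V$ \emph{$C$-admissible at $\xi$} if $\Vert V-\Id\Vert\le\frac12$ and
\begin{equation}\label{Adm}
\bigl|\partial^\beta m_w(\xi)-V_w\partial^\beta\ell(\xi)\bigr|\ \le\ C\Bigl(1+\max_{|\gamma|<|w|}\bigl|\partial^{\beta+\gamma}\ell(\xi)\bigr|\Bigr)
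\end{equation}
whenever $|\beta|+|w|\le s$. We also abbreviate
\begin{equation}\label{eDef}
e(\xi,V)\ :=\ \bigl(V_j\cdot\nabla\ell(\xi)-m_j(\xi)\bigr)_{j=1,2}\ \in\ \BR^2.
\end{equation}

\begin{Def}\label{GoodDef}
A point $p\in U$ is \emph{good} if the $n$-jet at $p$ is injective on $L$ and there exist $\epsilon,C>0$ with the following property. For every $\ell\in L$ there are $m_w\in L$ with $\Vert m_w\Vert\le C\Vert\ell\Vert$, such that for any points $\xi^1,\ldots,\xi^{64}\in U$ within distance $\epsilon$ of $p$ there are matrices $V^i$ which are $C$-admissible at $\xi^i$ and satisfy, for all $i,i'$,
\begin{equation}\label{TwoPoint}
\begin{array}{rcl}
\Vert V^i-V^{i'}\Vert&\le& C\,|\xi^i-\xi^{i'}|,\\[4pt]
|e(\xi^i,V^i)-e(\xi^{i'},V^{i'})|&\le& C\,\bigl(|\xi^i-\xi^{i'}|+|\ell(\xi^i)-\ell(\xi^{i'})|\bigr).
\end{array}
\end{equation}
\end{Def}

\begin{Prop}\label{GoodProp}
The points of $U$ which are not good form a definable set of dimension $\le1$.
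\end{Prop}

\begin{Proof}
Being good is a first order condition, so by (D1) it suffices to show that the good points are dense. Let $\CR$ be the $\BQ$-algebra generated by all $\partial^\alpha\psi_i$. It is a countable integral domain of analytic functions. By Baire's theorem, the points $p$ for which the evaluation map $\CR\to\BR$ is injective are dense. We show that any such $p$ is good.

\medskip
\emph{Step 1: Jets.} Let $r_q$ be the rank of the vectors $(\partial^\alpha\psi_i)_{0\le i\le\nu}$ for $|\alpha|\le q$ over the fraction field of~$\CR$. By the choice of $p$ it is also the rank of their values at~$p$, and so $r_q=\nu+1$ for large $q$ by the identity theorem. If $r_q=r_{q+1}$, the span of these vectors is stable under differentiation, and the rank is constant from $q$ on. Since $r_0=1$, it follows that $r_\nu=\nu+1$. As $\nu\le n$, the $n$-jet at $p$ is injective on~$L$.

\medskip
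\emph{Step 2: Derivations.} Transport $\partial_1,\partial_2$ to the image of $\CR$ in~$\BR$. In characteristic zero a derivation extends to any larger field. We thus obtain derivations $\delta_1,\delta_2\colon\BR\to\BR$ with
$$\delta_j\bigl(g(p)\bigr)\ =\ (\partial_jg)(p)\qquad\hbox{for all } g\in\CR.$$
Let them act coefficientwise on the ordered field $\BK:=\bigcup_k\BR((t^{1/k}))$ of formal Puiseux series, where $t$ is positive infinitesimal. In $\BK$ the notation $a=O(b)$ means that $|a|\le C|b|$ for some real~$C$. Since $\delta_j$ does not lower the order of a series, we have
\begin{equation}\label{Contract}
\delta_ja\ =\ O(a)\qquad\hbox{for all } a\in\BK.
\end{equation}
On $L\otimes\BK$ we set $\delta_j\sum\lambda_i\psi_i:=\sum(\delta_j\lambda_i)\psi_i$.

Consider $\xi\in\BK^2$ with $\xi=p+O(t)$, and let $V^*$ be the matrix with columns $\delta_1\xi$, $\delta_2\xi$. Since $\delta_jp$ is the $j$-th unit vector, we have $V^*=\Id+O(t)$. Any $g\in\CR$ is evaluated at $\xi$ through its Taylor series at~$p$. Applying $\delta_j$ to that series term by term gives
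$$\delta_j\bigl(g(\xi)\bigr)\ =\ \partial_jg(\xi)+\delta_j(\xi-p)\cdot\nabla g(\xi)\ =\ V_j^*\cdot\nabla g(\xi).$$
For all $\ell\in L\otimes\BK$ and all $\beta$ the Leibniz rule therefore yields
\begin{equation}\label{Chain}
\partial^\beta(-\delta_j\ell)(\xi)\ =\ V_j^*\cdot\nabla\partial^\beta\ell(\xi)-\delta_j\bigl(\partial^\beta\ell(\xi)\bigr).
\end{equation}
Put $m_w^*:=(-\delta_{w_q})\cdots(-\delta_{w_1})\ell$. From (\ref{Contract}) and (\ref{Chain}) we deduce by induction on $|w|$ that for all $\beta$
\begin{equation}\label{AdmStar}
\partial^\beta m_w^*(\xi)\ =\ V_w^*\partial^\beta\ell(\xi)+O\Bigl(\max_{|\gamma|<|w|}\bigl|\partial^{\beta+\gamma}\ell(\xi)\bigr|\Bigr).
\end{equation}
Moreover, by (\ref{Chain}) the vector (\ref{eDef}) formed with $m_j^*$ and $V^*$ has the components $\delta_j(\ell(\xi))$. For several points $\xi^i$ we can apply (\ref{Contract}) to $\xi^i-\xi^{i'}$ and to $\ell(\xi^i)-\ell(\xi^{i'})$. It follows that the starred data satisfy (\ref{TwoPoint}) in $\BK$ for some real~$C$.

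\medskip
\emph{Step 3: Return to real numbers.} Assume that $p$ is not good. Then for all small $t>0$ the property in Definition~\ref{GoodDef} with $(\epsilon,C)=(t,1/t)$ fails for some $\ell(t)\in L$. By (D2) we may assume that $\ell(t)$ is given by convergent Puiseux series, and view it as an element $\ell\in L\otimes\BK$. Let $m_w(t)$ be the finite sum of the terms of $m_w^*$ with negative exponents. Then $\Vert m_w\Vert=O(\Vert\ell\Vert)$, and so $\Vert m_w(t)\Vert\le\Vert\ell(t)\Vert/t$ for small~$t$. By the choice of $\ell(t)$ there are thus points $\xi^1(t),\ldots,\xi^{64}(t)$ within distance $t$ of $p$ for which the required matrices do not exist. Again we may assume that they are convergent Puiseux series. Let $V^{*i}$ be the matrices attached to them in Step~2.

The coefficients of $m_w-m_w^*$ are $O(1)$. Replacing $m_w^*$ by $m_w$ therefore changes the left hand side of (\ref{AdmStar}) by $O(1)$, and the difference in the second line of (\ref{TwoPoint}) by $O(|\xi^i-\xi^{i'}|)$. Hence $m_w$ and $V^{*i}$ satisfy (\ref{Adm}) and (\ref{TwoPoint}) in $\BK$ for some real~$C$. Now let $V^i(t)$ be the truncation of $V^{*i}$ at a large order, the same for all~$i$. If $\xi^i=\xi^{i'}$, then $V^i=V^{i'}$ and (\ref{TwoPoint}) is trivial. All other right hand sides in (\ref{Adm}) and (\ref{TwoPoint}) are non-zero, and there are finitely many of them. So if the order is large enough, all inequalities persist with a larger real~$C$. They now involve only convergent series and hence hold for all small real $t>0$, as does $\Vert V^i(t)-\Id\Vert\le\frac12$. For $1/t>C$ this contradicts the choice of the $\xi^i(t)$.
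\end{Proof}

The number $64=2^6$ in Definition~\ref{GoodDef} comes from the following result.

\begin{Thm}\label{FSThm}
{\bf(Fefferman--Shvartsman \cite[Thm.\,1.1]{FS})}\
Let $F$ assign to each point of a metric space a non-empty compact convex subset of~$\BR^m$. Assume that on every subset with at most $2^m$ points, $F$ has a selection with Lipschitz constant $\le C$. Then $F$ has a selection with Lipschitz constant $\le\gamma C$, where $\gamma$ depends only on~$m$.
\end{Thm}

Until Proposition~\ref{Local} we fix a good point, which we take to be $p=0$, and an open disc $D$ centered at~$0$. We choose its radius $\epsilon\le1$ as in Definition~\ref{GoodDef} and so small that the following hold. The closure of $3D$ lies in~$U$; Lemma~\ref{Markov} applies on $3D$ to the span of all derivatives of order $\le2$ of elements of~$L$; and
\begin{equation}\label{Type}
\max_{1\le|\alpha|\le n}|\partial^\alpha\ell(\xi)|\ \gtrsim\ \Vert\ell\Vert\qquad\hbox{for all $\xi\in3D$ and $\ell\in L$.}
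\end{equation}
For $\ell\in L$ we choose $m_w$ as in Definition~\ref{GoodDef}, and for $R\ge1$ we set
$$\Lambda(\xi)\ :=\ \bigl(\xi,\ \ell(\xi)/R\bigr)\ \in\ \BR^3.$$

\begin{Lem}\label{Select}
There exist matrices $V(\xi)$ for all $\xi\in D$ which are $O(1)$-admissible at~$\xi$, such that with $h(\xi):=e(\xi,V(\xi))/R$ we have
$$\Vert V(\xi)-V(\xi')\Vert+|h(\xi)-h(\xi')|\ \lesssim\ |\Lambda(\xi)-\Lambda(\xi')|\qquad\hbox{for all }\xi,\xi'\in D.$$
\end{Lem}

\begin{Proof}
Let $F(\xi)\subset\BR^6$ be the set of pairs $(V,e(\xi,V)/R)$ such that $\Vert V-\Id\Vert\le\frac12$ and (\ref{Adm}) holds for all words of length~$1$. This set is non-empty, compact and convex. By (\ref{TwoPoint}) we can apply Theorem~\ref{FSThm} to $D$ with the metric $|\Lambda(\xi)-\Lambda(\xi')|$, which yields $V(\xi)$ and $h(\xi)$.

It remains to verify (\ref{Adm}) for longer words. By Definition~\ref{GoodDef} some matrix $V'$ is $C$-admissible at~$\xi$. For $V:=V(\xi)$ and $|\alpha|<s$ we then have $|(V_j-V_j')\cdot\nabla\partial^\alpha\ell(\xi)|\le2C(1+|\partial^\alpha\ell(\xi)|)$. Telescoping expresses $(V_w-V_w')\partial^\beta\ell(\xi)$ as a bounded linear combination of such terms with $\alpha=\beta+\gamma$ and $|\gamma|=|w|-1$. Thus $V$ inherits (\ref{Adm}) from~$V'$ with a larger constant.
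\end{Proof}

\section{Oscillatory integrals}
\label{Osc}

In this section and the next, $R$ is larger than a suitable constant and $\ell\in L$ is arbitrary. Fix a Schwartz function $\phi$ on $\BR^2$ with integral $1$ and with $\int\phi(\tau)e^{i\eta\cdot\tau}d\tau=0$ for $|\eta|\ge1$. For $1\le|\alpha|\le s$ put $y_\alpha:=R^{-|\alpha|}\partial^\alpha\ell$, and let $Y:=\max_\alpha|y_\alpha|$. The function that we want to reproduce is $e^{i\ell}\Phi$, where
\begin{equation}\label{PhiDef}
\Phi(\xi)\ :=\ \int\phi(\tau)\,e^{iP_\xi(\tau)}\,d\tau\qquad\hbox{and}\qquad
P_\xi(\tau)\ :=\ \sum_{1\le|\alpha|\le s}y_\alpha(\xi)\,\frac{\tau^\alpha}{\alpha!}.
\end{equation}
As a substitute for the translate of $\ell$ by $\sigma/R$ we use
$$\ell_\sigma\ :=\ \ell+\sum_{q=1}^s\ \sum_{|w|=q}\frac{\sigma_{w_1}\cdots\sigma_{w_q}}{q!\,R^q}\,m_w\ \in\ L\qquad(\sigma\in\BR^2).$$
Let $D_0:=\{\xi\in D:|\ell(\xi)|\le R\}$. On $D_0$, the estimate (\ref{Adm}) with $\beta=0$ shows that $|h|\le C_1$ for a constant $C_1$, and that
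\begin{equation}\label{Phase}
\ell_\sigma(\xi)-\ell(\xi)\ =\ P_\xi\bigl(V(\xi)\sigma\bigr)-h(\xi)\cdot\sigma+\Theta_\xi(\sigma),
\end{equation}
where the polynomial $\Theta_\xi$ has only terms of degrees $2,\ldots,s$, with coefficients $O((1+Y(\xi))/R)$.

Let $\CC$ be the compact convex set of pairs $a=(V',h')$ with $\Vert V'-\Id\Vert\le\frac12$ and $|h'|\le C_1+1$. For $a\in\CC$ and $\xi\in D_0$ define
\begin{equation}\label{KDef}
k(a;\sigma)\ :=\ \det V'\cdot\phi(V'\sigma)\,e^{ih'\cdot\sigma},\qquad
K(\xi,a)\ :=\ \int k(a;\sigma)\,e^{i(\ell_\sigma(\xi)-\ell(\xi))}\,d\sigma.
\end{equation}
The functions $k(a;\cdot\,)$ and their derivatives of order $\le2$ in $a$ stay in a bounded subset of the Schwartz space.

Put $C_2:=4C_1+6$. Let $Z$ be the set of all $\xi\in D$ with $Y(\xi)<R^{1/8}$ such that for every unit vector $v$ we have
\begin{equation}\label{ZDef}
|\partial_v\ell(\xi)|<C_2R\qquad\hbox{or}\qquad\max_{1\le|\beta|<s}|\partial_vy_\beta(\xi)|>R^{1/2}.
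\end{equation}
These sets form a definable family with parameters $(\ell,R)$. Neither $\Phi$ nor $Z$ changes when a constant is added to~$\ell$.

\begin{Lem}\label{OffZ}
For $\xi\in D\smallsetminus Z$ we have $\Phi(\xi)=O(R^{-\kappa})$. For $\xi\in D_0\smallsetminus Z$ and $a\in\CC$ we have $K(\xi,a)=O(R^{-\kappa})$.
\end{Lem}

\begin{Proof}
If $Y(\xi)\ge R^{1/8}$, both $P_\xi$ and the polynomial (\ref{Phase}) have a coefficient of modulus $\gtrsim R^{1/8}$, and Lemma~\ref{vdC}~(b) applies.

Otherwise (\ref{ZDef}) fails for some~$v$. The polynomial $\partial_vP_\xi$ has constant term $\partial_v\ell(\xi)/R$, and its other coefficients are $\partial_vy_\beta(\xi)/(\beta!\,R)=O(R^{-1/2})$. Writing $\tau=\tau'+tv$ with $\tau'\perp v$, we thus have
$$P_\xi(\tau)\ =\ P_\xi(\tau')+t\,\partial_v\ell(\xi)/R+O\bigl(R^{-1/2}(1+|\tau|)^s\bigr).$$
Integrating first over~$t$, we deduce that $\int g\,e^{iP_\xi}=O(R^{-1/2})$ uniformly for any bounded set of Schwartz functions $g$ whose Fourier transforms vanish outside the disc of radius $C_2-1$. This covers $\Phi(\xi)$. Next abbreviate $V:=V(\xi)$ and $h:=h(\xi)$. By (\ref{Phase}) and the substitution $\tau=V\sigma$ we have $K(\xi,a)=\int g\,e^{iP_\xi}+O(R^{-7/8})$ with
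$$g(\tau)\ =\ \det(V'V^{-1})\cdot\phi(V'V^{-1}\tau)\,e^{i(h'-h)\cdot V^{-1}\tau}.$$
The Fourier transform of this function vanishes outside the disc of radius $3+2(2C_1+1)=C_2-1$, as required.
\end{Proof}

\begin{Lem}\label{Slabs}
The set $\ell(Z)$ is contained in $O(1)$ intervals of length~$R$.
\end{Lem}

\begin{Proof}
By (D2) there is a definable family of maps $\omega\colon\ell(Z)\to Z$ with $\ell(\omega(t))=t$. By (D3) we can split $\ell(Z)$ into $O(1)$ points and open intervals on which $\omega$ is $C^1$ and the components of $\omega$ and all $y_\beta\circ\omega$ are monotone. On $Z$ we have $|\nabla\ell|\le2R^{9/8}$, and so (\ref{ZDef}) implies that $|\partial_v\ell|\le C_2R+2R^{5/8}\sum_\beta|\partial_vy_\beta|$ for all unit vectors~$v$. Taking $v$ parallel to $\omega'$ we obtain
$$1\ =\ (\ell\circ\omega)'\ \le\ C_2R\,|\omega'|+2R^{5/8}\sum\nolimits_\beta\bigl|(y_\beta\circ\omega)'\bigr|.$$
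Since $|\omega|\le1$ and $|y_\beta\circ\omega|\le R^{1/8}$, integration shows that each interval has length $O(R+R^{3/4})$.
\end{Proof}

Now consider the open sets
\begin{eqnarray*}
\Omega&:=&\bigl\{\xi\in D\bigm||\nabla\ell(\xi)|<C_2R\bigr\},\\
W_{\beta,j}&:=&\bigl\{\xi\in D\bigm| Y(\xi)<R^{1/8},\ |\partial_jy_\beta(\xi)|>\tfrac12R^{1/2}\bigr\}
\end{eqnarray*}
for $1\le|\beta|<s$ and $j=1,2$. Let $\Gamma\subset\BR^3$ be the image under $\Lambda$ of the union of their boundaries in~$\BR^2$. Put $r_0:=R^{-1/5}$ and $c_0:=1/(1+C_2)$, and define a $1$-Lipschitz function on $\BR^3$ by
$$\rho(z)\ :=\ \max\bigl\{r_0,\ \min\{1,\dist(z,\Gamma)\}\bigr\}.$$

\begin{Lem}\label{Rho}
\begin{enumerate}
\item[(a)] We have $\int_{[-2,2]^3}\rho(z)^{-7/4}\,dz\lesssim1$.
\item[(b)] If $\xi\in Z$ and $\rho(\Lambda(\xi))>r_0$, the open disc of radius $c_0\,\rho(\Lambda(\xi))$ around $\xi$ lies in~$\Omega$.
\end{enumerate}
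\end{Lem}

\begin{Proof}
The sets $\Gamma\cap[-3,3]^3$ form a definable family of sets of dimension $\le1$. By (D3), for $r<1$ the part of $[-2,2]^3$ where $\rho\le r$ has volume $O(r^2)$. Summing over dyadic values of $r$ proves~(a).

For (b) suppose first that $\xi\in Z\smallsetminus\Omega$. Then (\ref{ZDef}) with $v$ parallel to $\nabla\ell(\xi)$ shows that $\xi$ lies in some $W_{\beta,j}$. On the maximal segment in $W_{\beta,j}$ through $\xi$ parallel to the $j$-th axis, $y_\beta$ is monotone with slope of modulus $>\frac12R^{1/2}$ and is bounded by $R^{1/8}$. The segment therefore has length $\le4R^{-3/8}$. Along it we have $|\nabla\ell|/R\le2R^{1/8}$, so its image under $\Lambda$ has length $O(R^{-1/4})$. As this image ends on~$\Gamma$, we find that $\rho(\Lambda(\xi))=r_0$, contrary to the assumption.

Thus $\xi\in\Omega$. If $\xi'$ is a nearest point of $\partial\Omega$, then $\rho(\Lambda(\xi))\le|\Lambda(\xi)-\Lambda(\xi')|\le(1+C_2)|\xi-\xi'|$, which proves~(b).
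\end{Proof}

\section{Extending smoothed characters}
\label{Ext}

Fix $b\in C_c^\infty(\left]-1,1\right[)$ with $b\ge0$ and $\sum_{j\in\BZ}b(t-j)=1$.

\begin{Lem}\label{OneSlab}
There exists $G\in B$ with $\Vert G\Vert\lesssim1$ and $\sup|\nabla G|\lesssim1+\Vert\ell\Vert$, such that
$$G\circ\Psi\ =\ b(\ell/R)\,e^{i\ell}\,\Phi+O(R^{-\kappa})\qquad\hbox{on } D.$$
\end{Lem}

\begin{Proof}
We may assume that $D_0\ne\varnothing$. By Lemma~\ref{Select} there is a map $a\colon\BR^3\to\CC$ with Lipschitz constant $O(1)$ such that $a(\Lambda(\xi))=(V(\xi),h(\xi))$ for all $\xi\in D_0$. To obtain it, extend each component and compose with the nearest point projection onto~$\CC$.

\medskip
\emph{Step 1: Local data.} Let $0<c<\frac12$ be a small constant, to be chosen below. Since $\rho$ is $1$-Lipschitz, there is a covering of $\BR^3$ with bounded overlap by balls $Q_i$ with centers $z_i$ and radii $c\rho_i$, where $\rho_i:=\rho(z_i)$, together with a partition of unity by non-negative $\chi_i\in C_c^\infty(Q_i)$ satisfying $|\nabla^q\chi_i|\lesssim\rho_i^{-q}$ (see H\"ormander \cite[Thm.\,1.4.10]{Hoermander}). On $Q_i$ we have $\frac12\rho_i<\rho<2\rho_i$.

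Call the index $i$ \emph{special} if $\rho_i\ge2r_0$ and $Q_i$ meets $\Lambda(Z\cap D_0)$. In that case choose $\xi^i\in Z\cap D_0$ with $\Lambda(\xi^i)\in Q_i$. By Lemma~\ref{Rho}~(b) the disc $D_i$ of radius $\frac12c_0\rho_i$ around $\xi^i$ lies in~$\Omega$. Lemmas \ref{Markov} and \ref{Select} therefore show that on $D_i$ we have
\begin{equation}\label{Flat}
|\nabla^q\ell|\ \lesssim\ R\,\rho_i^{1-q}\quad(1\le q\le s)\qquad\hbox{and}\qquad\Vert V-V(\xi^i)\Vert\ \lesssim\ \rho_i.
\end{equation}
Consider the analytic map $h_i(\xi):=e(\xi,V(\xi^i))/R$. For $|\beta|=1$ and $\xi\in D_i$, the admissibility of $V(\xi)$ shows that the $j$-th component of $R\,\partial^\beta h_i(\xi)$ is
$$\bigl(V_j(\xi^i)-V_j(\xi)\bigr)\cdot\nabla\partial^\beta\ell(\xi)+O\bigl(1+|\nabla\ell(\xi)|\bigr)\ =\ O(R).$$
Thus $|\nabla h_i|\lesssim1$ on~$D_i$, and then $|\nabla^2h_i|\lesssim\rho_i^{-1}$ on $D_i$ by Lemma~\ref{Markov}. These estimates do not depend on~$c$. We can therefore fix $c$ so small that the projection of $Q_i$ to the first two coordinates lies in $D_i$ and that $|h_i-h_i(\xi^i)|\le1$ on it.

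Define $a_i\colon Q_i\to\CC$ by $a_i(\xi,t):=(V(\xi^i),h_i(\xi))$ if $i$ is special, and as the constant $a(z_i)$ otherwise. In both cases $a_i$ agrees with $a$ at some point of~$Q_i$. Hence
\begin{equation}\label{ai}
|a_i-a|\lesssim\rho_i,\qquad|\nabla a_i|\lesssim1,\qquad|\nabla^2a_i|\lesssim\rho_i^{-1}\qquad\hbox{on } Q_i.
\end{equation}

\medskip
\emph{Step 2: The local data reproduce $\Phi$.} We claim that
\begin{equation}\label{Reproduce}
K\bigl(\xi,a_i(\Lambda(\xi))\bigr)\ =\ \Phi(\xi)+O(R^{-\kappa})\qquad\hbox{if $\xi\in D_0$ and $\Lambda(\xi)\in Q_i$.}
\end{equation}
For $\xi\notin Z$ this follows from Lemma~\ref{OffZ}. So let $\xi\in Z$.

If $\rho_i<2r_0$, then by (\ref{ai}) we may replace $a_i(\Lambda(\xi))$ by $(V(\xi),h(\xi))$ at the cost of an error $O(r_0)$. By (\ref{Phase}) and the substitution $\tau=V(\xi)\sigma$, the resulting integral is $\Phi(\xi)+O(R^{-7/8})$.

If $\rho_i\ge2r_0$, then $i$ is special and $\xi\in D_i$. By (\ref{Flat}) we have $Y(\xi)\lesssim1$ and $y_\alpha(\xi)=O(R^{-4/5})$ for $|\alpha|\ge2$. By (\ref{Phase}) we may therefore drop all terms of degree $\ge2$ from the phases in both (\ref{PhiDef}) and (\ref{KDef}), with an error $O(R^{-4/5})$. The definition of $h_i$ gives the exact identity
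$$h_i(\xi)\cdot\sigma+\bigl(\sigma_1m_1(\xi)+\sigma_2m_2(\xi)\bigr)/R\ =\ \bigl(V(\xi^i)\sigma\bigr)\cdot\nabla\ell(\xi)/R.$$
So both simplified integrals are equal to $\int\phi(\tau)e^{i\tau\cdot\nabla\ell(\xi)/R}\,d\tau$. This proves (\ref{Reproduce}).

\medskip
\emph{Step 3: Gluing.} Fix $\theta\in C_c^\infty(\left]-2,2\right[^2)$ equal to $1$ on~$D$. For $z=(\xi,t)\in\BR^3$ set
$$u_\sigma(z)\ :=\ \theta(\xi)\,b(t)\sum\nolimits_i\chi_i(z)\,k\bigl(a_i(z);\sigma\bigr).$$
To estimate the derivatives at a point $z'$, rewrite the sum as
$$k(a(z');\sigma)+\sum\nolimits_i\chi_i(z)\bigl(k(a_i(z);\sigma)-k(a(z');\sigma)\bigr).$$
By (\ref{ai}), each derivative of $\chi_i$ at $z'$ is then accompanied by a factor $O(\rho_i)$ or by a derivative of~$a_i$. It follows that
$$|u_\sigma|+|\nabla u_\sigma|+\rho\,|\nabla^2u_\sigma|\ \lesssim\ (1+|\sigma|)^{-s-3}.$$
By Lemmas \ref{Bernstein}~(b) and \ref{Rho}~(a), the norm of $u_\sigma$ in $A(\BR^3)$ is therefore $O((1+|\sigma|)^{-s-3})$.

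For $g\in L$ let $\tilde g$ be the affine function on $\BR^n$ obtained by replacing each basis element $\psi_i$ with $i\ge1$ by the corresponding coordinate. Then $\tilde g\circ\Psi=g$ and $|\nabla\tilde g|\lesssim\Vert g\Vert$. Define
$$G(x)\ :=\ \int u_\sigma\bigl(x_1,x_2,\tilde\ell(x)/R\bigr)\,e^{i\tilde\ell_\sigma(x)}\,d\sigma.$$
Then $G\in B$ with $\Vert G\Vert\le\int\Vert u_\sigma\Vert\,d\sigma\lesssim1$. The bound on $\nabla G$ follows from $\Vert\ell_\sigma\Vert\lesssim(1+|\sigma|)^s\Vert\ell\Vert$. Both $G\circ\Psi$ and $b(\ell/R)$ vanish on $D\smallsetminus D_0$, and for $\xi\in D_0$ we have
$$G(\Psi(\xi))\ =\ b(\ell(\xi)/R)\,e^{i\ell(\xi)}\sum\nolimits_i\chi_i(\Lambda(\xi))\,K\bigl(\xi,a_i(\Lambda(\xi))\bigr).$$
By (\ref{Reproduce}) this has the required form.
\end{Proof}

Fix $\zeta\in C_c^\infty(3D)$ equal to $1$ on~$2D$. For continuous $g$ on $U$ and $\xi\in D$ we now set
$$T_Rg(\xi)\ :=\ \int\phi(\tau)\,(\zeta g)(\xi+\tau/R)\,d\tau.$$

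\begin{Prop}\label{Key}
For all large $R$ and all $\ell\in L$ there exists $G\in B$ with
$$\Vert G\Vert\lesssim1,\qquad\sup|\nabla G|\lesssim R^s,\qquad\sup\nolimits_D\bigl|G\circ\Psi-T_Re^{i\ell}\bigr|\lesssim R^{-\kappa}.$$
\end{Prop}

\begin{Proof}
Suppose first that $\Vert\ell\Vert>R^s$. In the variable $\xi'=\xi+\tau/R$, the integral $T_Re^{i\ell}(\xi)$ has an amplitude with $C^1$-norm $O(R^3)$. By (\ref{Type}) and Lemma~\ref{vdC}~(a) it is therefore $O(R^{3-s/n})=O(R^{-1})$, and we can take $G=0$.

If $\Vert\ell\Vert\le R^s$, Taylor's formula shows that $T_Re^{i\ell}=e^{i\ell}\Phi+O(R^{-1})$ on~$D$. Let $\Sigma$ be the set of $j\in\BZ$ for which $b(\ell/R-j)$ does not vanish identically on~$Z$. By Lemma~\ref{Slabs} it has $O(1)$ elements. Let $G_j$ be the function furnished by Lemma~\ref{OneSlab} for $\ell-jR$ in place of~$\ell$, and put $G:=\sum_{j\in\Sigma}e^{ijR}G_j$. Then the first two bounds hold, and on $D$ we have
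$$G\circ\Psi\ =\ \Bigl(\,\sum\nolimits_{j\in\Sigma}b(\ell/R-j)\Bigr)\,e^{i\ell}\,\Phi+O(R^{-\kappa}).$$
The sum in parentheses lies in $[0,1]$ and equals $1$ on~$Z$. Outside $Z$ we have $\Phi=O(R^{-\kappa})$ by Lemma~\ref{OffZ}. The third bound follows.
\end{Proof}

\section{Proof of weak synthesis}
\label{Proofs}

Put $N_0:=8s(s+1)+1=128n^2+32n+1$.

\begin{Prop}\label{Local}
If $f\in A$ vanishes on $\Psi(U)$, then $\langle S,f^{N_0}\rangle=0$ for every pseudomeasure $S$ whose support is a compact subset of $\Psi(D)$.
\end{Prop}

\begin{Proof}
Write $f$ as in (\ref{ADef}). For $\lambda\in\BR^n$ let $G_{\lambda,R}$ be as in Proposition~\ref{Key} with $\ell=\lambda\cdot\Psi$. Changing $\lambda$ by $O(1/R)$ changes $T_Re^{i\lambda\cdot\Psi}$ by $O(1/R)$. We may therefore assume that $\lambda\mapsto G_{\lambda,R}$ is constant on the cubes of a grid, so that it is measurable. Define
$$f_R(x)\ :=\ \int_{|\lambda|\le\sqrt R}c(\lambda)\,e^{i\lambda\cdot x}\,d\lambda\ +\ \int_{|\lambda|>\sqrt R}c(\lambda)\,G_{\lambda,R}(x)\,d\lambda.$$
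Then $f_R\in B$ and $\sup|\nabla f_R|\lesssim R^s$. Moreover $\Vert f-f_R\Vert\lesssim\int_{|\lambda|>\sqrt R}|c|$, which tends to $0$ for $R\to\infty$. For $|\lambda|\le\sqrt R$ we have $T_Re^{i\lambda\cdot\Psi}=e^{i\lambda\cdot\Psi}+O(R^{-1/2})$ on~$D$. Hence
$$f_R\circ\Psi\ =\ T_R(f\circ\Psi)+O(R^{-\kappa})\ =\ O(R^{-\kappa})\qquad\hbox{on } D.$$
By the gradient bound, $f_R=O(R^{-\kappa})$ still holds within distance $\epsilon_R:=R^{-s-1}$ of $\Psi(D)$. Since $\kappa N_0>s+1$, we have $\epsilon_R^{-1}R^{-\kappa N_0}\to0$. As $f_R^{N_0}\to f^{N_0}$ in~$B$, the assertion follows from Lemma~\ref{BP} with $d=2$.
\end{Proof}

\begin{Thm}\label{Main1rep}
{\bf(=\ \ref{Main1})}\
For any closed subanalytic set $E\subset\BR^n$ of dimension $\le2$ we have $I(E)^N\subset J(E)$ with $N=150n^2$.
\end{Thm}

\begin{Proof}
By Theorem~\ref{Main3rep} we may assume that $n\ge2$. Consider $f\in I(E)$ and $S\in\PM(E)$ with compact support in an open cube~$H$. Decompose $E\cap H$ into analytic cells. Each cell of dimension $2$ has the form $\Psi(U)$ of Section~\ref{Good}, up to a permutation of the coordinates. Let $E'$ be the closure of the union of the cells of dimension $\le1$, the frontiers of all cells, and the images of all points that are not good. By (D1) and Proposition~\ref{GoodProp} this is a compact subanalytic subset of $E$ of dimension $\le1$.

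A point $x\in(E\cap H)\smallsetminus E'$ lies in the closure of only one cell. Near $x$ the set $E$ thus coincides with $\Psi(D)$ for a disc $D$ around a good point. Applying Proposition~\ref{Local} to $gS$ for all test functions $g$ supported near~$x$, we find that $f^{N_0}S$ vanishes near~$x$. Hence $f^{N_0}S\in\PM(E')$. Since $f\in I(E')$, Theorem~\ref{Main3rep} implies that $f^{N_0+1}S=0$.

By (\ref{Dual}) we conclude that $f^{N_0+1}\in J(E)$ for all $f\in I(E)$. By polarization the same holds for any product of $N_0+1$ elements of $I(E)$. Finally, $N_0+1\le150n^2$.
\end{Proof}

For the second theorem we use the main result of M\"uller \cite{Mueller} in the following local form; see also Guo \cite{Guo}.

\begin{Thm}\label{MuellerThm}
{\bf(M\"uller)}\
Let $M\subset\BR^n$ be a $C^\infty$ hypersurface whose second fundamental form has constant rank. Then every point of $M$ has a compact neighborhood $X$ in $M$ such that $C_c^\infty(\BR^n)\cap I(X)$ is dense in $I(X)$.
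\end{Thm}

\begin{Thm}\label{Main2rep}
{\bf(=\ \ref{Main2})}\
Every closed subanalytic set $E\subset\BR^4$ is a set of weak synthesis.
\end{Thm}

\begin{Proof}
Take $f$, $S$, $H$ and the cells as in the preceding proof. Let $E'$ now be the closure of the union of the cells of dimension $\le2$, the frontiers of all cells, and the locus in each $3$-dimensional cell where the rank of the second fundamental form is not maximal. Then $E'\subset E$ is compact and subanalytic of dimension $\le2$.

Consider $x\in(E\cap H)\smallsetminus E'$. If $x$ lies in an open cell, $f$ vanishes near~$x$. Otherwise $E$ coincides near $x$ with a set $X\subset E$ as in Theorem~\ref{MuellerThm}, and so $f$ is a limit of test functions $f_j\in I(X)$. Each $f_j^2$ is $O(\epsilon^2)$ on~$X_\epsilon$, hence lies in $J(X)$ by Lemma~\ref{BP} with $d=3$. Thus $f^2\in J(X)$. In both cases $f^2S$ vanishes near~$x$. Therefore $f^2S\in\PM(E')$, and Theorem~\ref{Main1rep} shows that $f^{N+2}S=0$. We conclude by (\ref{Dual}) and polarization.
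\end{Proof}

\section{Examples}
\label{Examples}

\begin{Ex}\label{ExComplex}
\rm By Theorem~\ref{Main1}, every closed complex analytic curve $E\subset\BC^n=\BR^{2n}$ is a set of weak synthesis. If $n=2$ and $E$ is not a union of lines, it is not a set of synthesis.
\end{Ex}

\begin{Proof}
We follow Schwartz's argument for the sphere. Near a suitable point, $E$ is a graph $z_2=\psi(z_1)$ with $\psi''\ne0$. Let $\mu$ be a non-zero smooth non-negative density with small support on this graph. For $(\lambda_1,\lambda_2)\ne0$, the phase $\mathop{\rm Re}(\lambda_1z_1+\lambda_2\psi(z_1))$ can have a critical point only if $\lambda_2\ne0$, and then its Hessian has determinant $-|\lambda_2\psi''|^2\ne0$. By stationary phase the Fourier transform of $\mu$ is $O(|\lambda|^{-1})$. Hence $\partial\mu/\partial z_2\in\PM(E)$. This pseudomeasure does not annihilate the function $(z_2-\psi(z_1))\chi\in I(E)$, where $\chi$ is a cutoff equal to $1$ near the support of~$\mu$.
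\end{Proof}

\begin{Ex}\label{ExGood}
\rm If $L$ is closed under differentiation, as for a paraboloid, every point is good: take for $m_w$ the partial derivatives of $\ell$, and $V=\Id$. For $\Psi(\xi)=(\xi_1,\xi_2,\xi_1^3)$, however, no point of the line $\xi_1=0$ is good. Indeed, on this line $\partial_1^2$ annihilates all of~$L$. For $\ell=\lambda\xi_1^3$ and $\beta=(2,0)$ and $w=(1)$, the inequality (\ref{Adm}) would therefore force $3|\lambda|\le C$ for all~$\lambda$. So the exceptional curve in Proposition~\ref{GoodProp} really occurs, even for smooth surfaces.
\end{Ex}

\begin{Rem}\label{RemDim}
\rm The arguments of Section~\ref{Good} do not depend on the dimension of~$U$, apart from the value of the number~$64$. The restriction to surfaces enters in Step~3 of Lemma~\ref{OneSlab}. For a manifold of dimension~$d$, the set $\Gamma$ may require about $r^{1-d}$ balls of radius $r$ to cover it, and the functions $u_\sigma$ vary by $O(r)$ on each. Plancherel's theorem then bounds the contribution of the scale $r$ to $\Vert u_\sigma\Vert$ only by $r^{(3-d)/2}$, which is not summable over dyadic $r$ when $d\ge3$. I do not know whether every closed subanalytic set, of any dimension, is a set of weak synthesis.
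\end{Rem}

\end{document}
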